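# Mirror Quarks, the Bottom Asymmetry and the Higgs Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector-like quarks that mix with the $b$ quark can account for the LEP value of $A_{FB}^b$. We derive limits on this explanation that do not depend on the number or the representations of the new fermions. For a shift $\delta g_{Rb}=0.016$ of the $Z\bar b_Rb_R$ coupling, tree-level unitarity requires a quark $X$ of charge $-4/3$ below 2.7 TeV. We then prove an upper bound on the one-loop Higgs potential that includes all fermion thresholds. If $M_X\ge2.4$ TeV, as CMS requires for a single resonance, every perturbative extension by fermions alone has a potential that falls below the electroweak vacuum by $h=3$ TeV. The proof contains a result of wider use: an optimal limit on how much any set of fermions can raise the Higgs quartic. Finally, we show that at the same order one scalar triplet evades the bound and cancels the mirror-quark contribution to $T$.

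---

The largest pull in the global electroweak fit is still the forward-backward asymmetry of the bottom quark. The measurement and the Standard Model (SM) prediction are [1]

$$(A_{FB}^b)_{\rm exp}=0.0996\pm0.0016,\qquad (A_{FB}^b)_{\rm SM}=0.1033\pm0.0003 . \tag{1}$$

This $2.3\sigma$ difference may be a fluctuation, and $R_b$ now agrees with the SM. If it is real, the simplest explanation is the Beautiful Mirrors scenario [2], in which $b_R$ mixes with a vector-like doublet.

Batell, Gori and Wang [3] built a custodial version around the doublet $\Psi=(B,X)\sim(3,2,-5/6)$ and related it to Higgs data. For an 800 GeV benchmark they estimated that the Higgs quartic runs negative near 2 TeV. Other realizations appear in Refs. [4–7]. The LHC has since excluded such light mirror quarks [8,9]. Heavier ones need larger Yukawa couplings, which raises the question of whether a richer fermion sector can rescue the scenario.

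Existing stability bounds do not answer it. Those of Refs. [10,11] follow from the running of the quartic in selected representations. Thresholds have been included for particular models [12], and recently for spectra of the form $m^2=M^2+\gamma h^2$ [13]. General mass matrices behave differently, because their thresholds can *raise* the quartic.

We will bound the potential for arbitrary mass matrices, which to our knowledge has not been done before. The main mathematical input is a theorem of Heinävaara [14], and the main result is Eq. (19). We then give a model that escapes the bound by adding a scalar.

## Implications of the Precision Electroweak Data

We write the Higgs background as $H=(0,\phi)$ with $\phi=h/\sqrt2$. In the vacuum, $\phi_0=v/\sqrt2=174$ GeV. The bottom mass is neglected throughout.

**Size of the shift.** With the $Z\bar bb$ couplings normalized to $t^3-Qs_W^2$, the observables respond as [6]

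$$\delta R_b\simeq-0.78\,\delta g_{Lb}+0.14\,\delta g_{Rb},\qquad \delta A^b_{FB}\simeq-0.034\,\delta g_{Lb}-0.18\,\delta g_{Rb}\simeq0.11\,\delta A_b . \tag{2}$$

The values in Ref. [1] give $\delta R_b=0.00041\pm0.00066$ and $\delta A_b=-0.012\pm0.020$. Combining these with Eq. (1) and ignoring correlations yields $\delta g_{Rb}=0.015\pm0.007$. We therefore keep the value $0.016$ of Ref. [3] as our reference.

**Sum rule.** In this section we allow any renormalizable theory with the SM gauge group, including any scalar sector. Let $t_R^a$ be the isospin generators acting on the right-handed quarks. At tree level $\delta g_{Rb}=\langle b|t^3_R|b\rangle$, where $|b\rangle$ is the mass eigenstate [7,15]. The commutator $[t^+,t^-]=2t^3$ then gives

$$2\,\delta g_{Rb}=\sum_X|\kappa_X|^2-\sum_U|\kappa_U|^2,\qquad \kappa_X=\langle X|t_R^-|b\rangle,\quad\kappa_U=\langle U|t_R^+|b\rangle . \tag{3}$$

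Here $X$ and $U$ run over quarks of charge $-4/3$ and $2/3$, and the $\kappa$'s are $W$ couplings in units of $g/\sqrt2$. A positive shift thus requires $X$ quarks. We call $M_X$ the mass of the lightest one with $\kappa_X\ne0$.

**Upper bound on the mass.** Gauge invariance fixes the Yukawa matrix of the charged Goldstone boson, up to a phase, to be $(t_L^-{\cal M}-{\cal M}t_R^-)/\phi_0$, where ${\cal M}$ is the quark mass matrix. Its $\bar b_Lt_R$ entry is $y_t$, and its $\bar X_Lb_R$ entries have modulus $m_X|\kappa_X|/\phi_0$. By Eq. (3), the squares of the latter sum to at least

$$y_*^2\equiv 2\,\delta g_{Rb}\,M_X^2/\phi_0^2 . \tag{4}$$

Following Ref. [16], consider high-energy scattering of color-singlet pairs $q_{L}\bar q_{R}\to q'_{L}\bar q'_{R}$, neglecting gauge couplings. Scalar exchange in the crossed channels flips helicity and does not contribute. The $J=0$ matrix is therefore $-(3/16\pi)\sum_S|Y_S\rangle\langle Y_S|$, where $Y_S$ is the Yukawa matrix of the color-singlet scalar $S$.

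All terms have the same sign, so keeping only the Goldstone boson bounds the largest eigenvalue in modulus from below. The condition $|a_0|\le1/2$ gives $3(y_t^2+y_*^2)\le8\pi$. With $y_t^2\simeq0.7$ at the TeV scale,

$$M_X\le2.7~{\rm TeV}\,\left(0.016/\delta g_{Rb}\right)^{1/2}. \tag{5}$$

**Collider bounds.** If $X$ decays to $Wb$, pair production requires $M_X>1.7$ TeV [8]. Single production requires $M_X>2.4$ TeV for $\kappa_W\ge0.2$ [9]. CMS normalizes a full-strength coupling to $\sqrt2$, so $\kappa_W=\sqrt2|\kappa_X|$.

If one resonance dominates Eq. (3), the CMS limit therefore applies for $\delta g_{Rb}\ge0.010$. At the reference value the remaining window is 2.4–2.7 TeV, and it closes at $\delta g_{Rb}\simeq0.02$.

## Correlating $A_{FB}^b$ with the Higgs Potential

We now keep only the SM bosons and add any finite set of fermions with renormalizable couplings. In a basis of Weyl fields the mass matrix is ${\cal M}(\phi)={\cal M}_0+\phi Y$. Define

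$$I_2=\tfrac12{\rm Tr}\,YY^\dagger,\qquad I_4=\tfrac12{\rm Tr}\,(YY^\dagger)^2 . \tag{6}$$

For example, the top quark contributes $3y_t^2$ and $3y_t^4$. Higgs exchange in the $s$ channel gives $|a_0|=I_2/16\pi$, and we call the theory *perturbative* if $I_2\le8\pi$.

The symmetric matrix $Y$ connects integer to half-integer isospin, whereas ${\cal M}_0$ does not. Hence the spectrum is even in $\phi$. Also, the nonzero singular values of $Y$ come in pairs, so that $I_4\le I_2^2$.

Let $V$ be the tree-level potential plus the fermion loop [17]. We describe it by the local quartic

$$\lambda(\phi)=\frac12\frac{d^2V}{d(\phi^2)^2},\qquad \lambda\equiv\lambda(\phi_0)=\frac{m_h^2}{2v^2}\simeq0.13 . \tag{7}$$

**How much fermions can raise the quartic.** We first show that for any ${\cal M}_0$ and $Y$, and any $\phi_2>\phi_1>0$,

$$\lambda(\phi_2)-\lambda(\phi_1)\le\frac{c_0I_4}{16\pi^2},\qquad c_0=0.64 . \tag{8}$$

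Introduce the Hermitian matrix

$$D=\begin{pmatrix}0&{\cal M}\\{\cal M}^\dagger&0\end{pmatrix}=D_0+\phi D_1 .$$

Up to an even quartic polynomial, which drops out of Eq. (8), $V=-{\rm Tr}\,D^4\log|D|/32\pi^2$.

The difficulty is that $D_0$ and $D_1$ need not commute. We use the following consequence of the main theorem of Ref. [14]. *For any two Hermitian matrices $D_0,D_1$ there is a positive measure $\nu$ on the plane such that, for all real $\xi,\zeta$ and all real $n>0$,*

$${\rm Tr}\,|\xi D_0+\zeta D_1|^n=n(n+1)\int|\xi a+\zeta b|^n\,d\nu(a,b). \tag{9}$$

In particular, $20\int b^4d\nu={\rm Tr}D_1^4=4I_4$. All positive moments of $\nu$ are finite, which justifies the differentiations under the integral below.

Differentiating Eq. (9) with respect to $n$ at $n=4$, and using that $V$ is even, we obtain

$$V=-\frac{20}{64\pi^2}\int d\nu\sum_\pm(a\pm b\phi)^4\log|a\pm b\phi|+\text{even quartic polynomial}.$$

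Two derivatives with respect to $\phi^2$ give

$$\lambda(\phi_2)-\lambda(\phi_1)=\frac{20}{64\pi^2}\int d\nu\;b^4\,[K(u_2)-K(u_1)],\qquad u_i=|b/a|\,\phi_i, \tag{10}$$

where

$$K(u)=\frac83-\frac1{u^2}-\log|1-u^2|-\frac{3u^2-1}{2u^3}\,L,\qquad L=\log\left|\frac{1+u}{1-u}\right| .$$

For $a=0$ the bracket in Eq. (10) is replaced by $-\log(\phi_2^2/\phi_1^2)$, which is negative.

The function $K$ is continuous, with $K(0)=0$. Its derivative is

$$K'=\frac{3(u^2-1)}{2u^4}\,\psi,\qquad \psi=L-\frac{2u(2u^2-3)}{3(u^2-1)},\qquad\psi'=-\frac{4u^4}{3(u^2-1)^2}.$$

Since $\psi(0)=0$, $\psi$ is negative on $(0,1)$. On $(1,\infty)$ it decreases from $+\infty$ to $-\infty$, vanishing at $u_*\simeq1.605$. Thus $K$ rises to $K(u_*)\simeq0.636$ and decreases afterwards. The bracket in Eq. (10) is at most $K(u_*)<c_0$, which proves Eq. (8).

The constant $K(u_*)$ is optimal. A pair of fermions with masses $M\pm w\phi$ has $\lambda(\phi)-\lambda(0)=I_4K(w\phi/M)/16\pi^2$. This is the spectrum of the $X$ sector in the benchmark of Ref. [3].

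**The contribution of $b_R$.** We next isolate the negative contribution that $\delta g_{Rb}$ forces on the potential. We take the new quarks of charge $-1/3$ to be vector-like. The most general Dirac mass matrix in this sector is

$${\cal M}_B=\begin{pmatrix}M_e&\phi Y_1&\phi\,y\\ \phi Y_2&M_o&0\end{pmatrix}. \tag{11}$$

The first block row and column have half-integer isospin, and the second have integer isospin. The last column is $b_R$. The blocks have any size and may be complex. We abbreviate

$$A=y^\dagger y,\qquad p={\rm Tr}\,Y_1Y_1^\dagger,\qquad q={\rm Tr}\,Y_2Y_2^\dagger .$$

This sector contributes $-(3/8\pi^2)\int_0^\infty s\,ds\,\log\det(s+{\cal M}_B{\cal M}_B^\dagger)$ to $V$, where $s$ is the squared Euclidean momentum. The last column adds a rank-one term to ${\cal M}_B{\cal M}_B^\dagger$, so it multiplies the determinant by a factor $1+\sigma$. Block inversion gives

$$\sigma=\phi^2y^\dagger\Gamma^{-1}y,\qquad\Gamma=\Gamma_0+\phi^2W(\phi),\qquad W(\phi)=Y_1Y_1^\dagger-C^\dagger(O+\phi^2Y_2Y_2^\dagger)^{-1}C, \tag{12}$$

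with

$$\Gamma_0=s+M_eM_e^\dagger,\qquad O=s+M_oM_o^\dagger,\qquad C=Y_2M_e^\dagger+M_oY_1^\dagger .$$

The matrix $\Gamma$ is positive, being a Schur complement of a positive matrix.

Put $\chi=\Gamma_0^{-1}y$, $\sigma_0=\phi^2y^\dagger\chi$ and $\tau=\sigma_0/(1+\sigma_0)$. We absorb the $\phi^2$ and $\phi^4$ terms of $\log(1+\sigma)$ into the tree-level couplings. The remaining contribution of $b_R$ is finite:

$$V_b=-\frac3{8\pi^2}\int_0^\infty s\,ds\,J,\qquad J=\log(1+\sigma)-\sigma_0+\tfrac12\sigma_0^2+\phi^4\chi^\dagger W(0)\chi . \tag{13}$$

We bound it in four steps.

*1) The logarithm.* The Cauchy–Schwarz inequality for the vectors $(1,\phi\,\Gamma^{-1/2}y)$ and $(1,\phi\,\Gamma^{1/2}\chi)$ reads

$$(1+\sigma_0)^2\le(1+\sigma)\left(1+\sigma_0+\phi^4\chi^\dagger W(\phi)\chi\right).$$

Take logarithms and use $\log(1+z)\le z$. With $\ell(z)=\log(1+z)-z+z^2/2$, the result is

$$J\ge\ell(\sigma_0)+\phi^4\left\{\tau\,\chi^\dagger W(0)\chi-(1-\tau)\,\chi^\dagger[W(\phi)-W(0)]\chi\right\}. \tag{14}$$

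*2) Removing $M_o$.* Let $\alpha=Y_1^\dagger\chi$ and $\beta=Y_2M_e^\dagger\chi$. Then $C\chi=E\,(\beta/\sqrt s,\ \alpha)^T$, where $E=(\sqrt s,\ M_o)$. Since $EE^\dagger=O$, the matrix $E^\dagger O^{-1}E$ is a projector. Therefore

$$\Omega\equiv\chi^\dagger C^\dagger O^{-1}C\chi\le|\alpha|^2+|\beta|^2/s .$$

This gives $\chi^\dagger W(0)\chi=|\alpha|^2-\Omega\ge-|\beta|^2/s$. Next, $Y_2Y_2^\dagger\le q$ and $O\ge s$ imply

$$\chi^\dagger[W(\phi)-W(0)]\chi\le\chi^\dagger C^\dagger\left[O^{-1}-(O+\phi^2q)^{-1}\right]C\chi\le\frac{\phi^2q}{s+\phi^2q}\,\Omega .$$

Inserting both estimates in Eq. (14), the coefficients of $|\beta|^2/s$ add up to at most one, and

$$J\ge\ell(\sigma_0)-\phi^4\left[\frac{|\beta|^2}s+(1-\tau)|\alpha|^2\frac{\phi^2q}{s+\phi^2q}\right]. \tag{15}$$

*3) Integrating the bracket.* Let $y_i$ be the components of $y$ along the eigenvectors of $M_eM_e^\dagger$, with eigenvalues $M_i^2$. The first term contributes

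$$\int ds\,|\beta|^2\le q\sum_i|y_i|^2\int\frac{M_i^2\,ds}{(s+M_i^2)^2}=Aq .$$

For the second term we use $\phi^2s|\alpha|^2\le p\,\sigma_0$. We also use $(1-\tau)\sigma_0=\tau\le\phi^2A/(s+\phi^2A)$, which follows from $\sigma_0\le\phi^2A/s$. Its contribution is then at most

$$\int\frac{pq\,\phi^2A\;ds}{(s+\phi^2A)(s+\phi^2q)}\le\int\frac{pq\,\phi^2A\;ds}{(s+\phi^2\sqrt{Aq})^2}=p\sqrt{Aq}.$$

Neither bound depends on the masses.

*4) Inserting $\delta g_{Rb}$.* The field $b_R$ has Yukawa couplings only to doublets of hypercharge $-5/6$ or $1/6$. At leading order in $\phi_0$ over the vector-like quark masses, as in Ref. [3],

$$2\,\delta g_{Rb}=\phi_0^2\left(\sum_{-5/6}\frac{|y_i|^2}{M_i^2}-\sum_{1/6}\frac{|y_i|^2}{M_i^2}\right).$$

The doublets in the first sum have $M_i\ge M_X$, and $M_i^2/(s+M_i^2)$ increases with $M_i$. Hence $A\ge y_*^2$ and

$$\sigma_0\ge\frac{xM_X^2}{s+M_X^2},\qquad x\equiv2\,\delta g_{Rb}\,\frac{h^2}{v^2}. \tag{16}$$

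Because $\ell$ is increasing, $\int s\,ds\,\ell(\sigma_0)\ge\frac12x^2M_X^4F(x)$, where

$$F(x)=\frac{(1+x)^2\log(1+x)-x-\frac32x^2}{x^2}=2\int_0^1dt\,(1-t)\log(1+tx) \tag{17}$$

is the familiar single-threshold function (see, e.g., Ref. [13]). Since $xM_X^2=y_*^2\phi^2$, we conclude that

$$V_b\le\frac{\phi^4}{16\pi^2}\left[6\left(Aq+p\sqrt{Aq}\right)-3y_*^4F(x)\right]. \tag{18}$$

The model with a single mirror doublet saturates this inequality.

**Vacuum stability.** The difference $V-V_b$ is the potential of the mass matrix with $b_R$ deleted, so it obeys Eq. (8). Let $I_4'$ be the corresponding value of $I_4$. We integrate Eq. (8) twice in $\phi^2$, starting from the electroweak minimum, and add Eq. (18). For every $\phi>\phi_0$,

$$\boxed{\ \frac{V(\phi)-V(\phi_0)}{\phi^4}\le\lambda+\frac{P-3y_*^4F(x)}{16\pi^2},\qquad P=c_0I_4'+6\left(Aq+p\sqrt{Aq}\right).\ } \tag{19}$$

We have dropped $V_b$ and its first two derivatives at $\phi_0$. Since $V_b$ starts at order $\phi^6$, these terms are of the same relative order, $Y^2\phi_0^2/M^2$, as those dropped in step 4. No expansion in $\phi/M$ has been made.

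Equation (17) implies $F\ge\log x-3/2$. The potential therefore reaches values below the electroweak vacuum by

$$h=\frac v{\sqrt{2\,\delta g_{Rb}}}\,\exp\left[\frac34+\frac{16\pi^2\lambda+P}{6y_*^4}\right]. \tag{20}$$

**The most favorable spectrum.** It remains to bound $P$ over all perturbative theories. Write

$$I_2=3(A+p+q)+3y_t^2+r_1+r_2,$$

where $r_1$ comes from additional couplings of charge-$2/3$ quarks and $r_2$ from all remaining fermions. Then

$$P\le6\left(Aq+p\sqrt{Aq}\right)+c_0\left[3p^2+3q^2+3(y_t^2+r_1/3)^2+r_2^2\right].$$

Let $d=8\pi/3-y_t^2-y_*^2$, and assume $y_*^2\ge c_0\max(d,y_t^2)$. This holds in every case considered below. We maximize the right side as follows.

- Replacing $(A,p,q)$ by $(A+p/2,\,0,\,q+p/2)$ preserves $I_2$. It raises the right side by at least $(\frac32-\frac94c_0)p^2\ge0$, so we may set $p=0$.
- Transferring from $A$ to $q$ raises it at the rate $6[A-(1-c_0)q]$. This is nonnegative, since $A\ge y_*^2\ge c_0d\ge c_0q$ and $c_0>1/2$. We may therefore set $A=y_*^2$.
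- The result is convex on the simplex $q+(r_1+r_2)/3\le d$, so its maximum lies at a vertex. By our assumption, the largest vertex is $q=d$.

Thus

$$P\le P_{\max}=6y_*^2d+3c_0(d^2+y_t^4). \tag{21}$$

**Numerical results.** SM boson loops add about $0.002\,[\log(h^2/v^2)-3/2]$ to the right side of Eq. (19). We allow for this up to $h=50$ TeV by taking $\lambda=0.15$. Table I follows by substitution in Eqs. (17), (19) and (21).

| $\delta g_{Rb}$ | $M_X$ (TeV) | $y_*^2$ | $16\pi^2\lambda+P_{\max}$ | $h_{\rm any}$ (TeV) | $3y_*^4F$ at $h_{\rm any}$ | $h_{\rm min}$ (TeV) |
|---|---|---|---|---|---|---|
| 0.016 | 2.4 | 6.09 | 87 | **3** | 95 | 1.4 |
| 0.016 | 2.0 | 4.23 | 135 | **10** | 141 | 2.2 |
| 0.016 | 1.7 | 3.06 | 150 | **50** | 160 | 3.3 |
| 0.010 | 2.4 | 3.81 | 142 | **20** | 151 | 3.0 |

*Table I. At $h_{\rm any}$, the potential lies below the electroweak vacuum in every perturbative fermionic theory with the given shift and at least the given $M_X$. The last column is the corresponding field value when $y$ is the only new Yukawa coupling.*

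The first and last rows apply when the CMS limit does. The third needs only the pair-production limit, so it also covers a shift shared among several resonances.

These are one-loop statements. Higher orders are of relative size $I_2/16\pi^2$ times logarithms and can be substantial for the largest entries. Also, Eq. (19) shows that our vacuum is not the global minimum, but it does not give the lifetime.

## A Model for $A_{FB}^b$ with a Scalar Triplet

We now show that one boson suffices to evade Eq. (19). We keep the doublet $\Psi$, with mass $M$ and coupling $y\,\bar\Psi_L\tilde Hb_R$, so that $y=y_*$. We add a scalar $\Delta\sim(1,3,1)$ with no couplings to fermions and with potential

$$V_\Delta=(M_\Delta^2+\lambda_1H^\dagger H)\,{\rm Tr}\,\Delta^\dagger\Delta+\left(\mu\,H^Ti\sigma_2\Delta^\dagger H+{\rm h.c.}\right), \tag{22}$$

plus any nonnegative quartic in $\Delta$.

Stabilization by a tree-level scalar threshold is due to Ref. [18]. Cancellations in $T$ between triplet scalars and vector-like quarks were studied in Ref. [19]. In the present model, cancelling $T$ fixes the size of the threshold.

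**Oblique corrections.** The physical $B$ has squared mass $m^2=M^2(1+\epsilon)$, with $\epsilon\simeq2\,\delta g_{Rb}$. The general formula of Ref. [20] gives

$$\alpha T_\Psi=\frac3{16\pi^2v^2}\left[\left(1+\frac{M^2}{m^2}\right)\theta_++\frac{2M}m\,\theta_-\right],$$

where

$$\theta_+=m^2+M^2-\frac{2m^2M^2}{m^2-M^2}\log\frac{m^2}{M^2},\qquad\theta_-=2mM\left(\frac{m^2+M^2}{m^2-M^2}\log\frac{m^2}{M^2}-2\right).$$

The $X$–$b$ and $B$–$b$ loops cancel each other. Both $\theta_\pm$ reduce to $M^2\epsilon^2/3$ for small $\epsilon$, so

$$\alpha T_\Psi\simeq\frac{y^4v^2}{16\pi^2M^2}=\frac{\delta g_{Rb}^2M^2}{\pi^2v^2}. \tag{23}$$

At fixed $\delta g_{Rb}$ this grows with $M$ (see also Ref. [6]).

The triplet acquires an expectation value of modulus $\mu\phi_0^2/M_\Delta^2$, which gives $\alpha T_\Delta=-\mu^2v^2/M_\Delta^4$. The two contributions cancel when

$$\frac{\mu^2}{M_\Delta^2}=R\,\frac{y^4}{16\pi^2},\qquad R\equiv\frac{M_\Delta^2}{M^2}. \tag{24}$$

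We neglect $S$, which is not enhanced by $M^2/v^2$.

**Vacuum stability.** We have $|H^Ti\sigma_2\Delta^\dagger H|\le\phi^2({\rm Tr}\,\Delta^\dagger\Delta)^{1/2}$. Completing the square then shows that, in every direction of field space,

$$V_\Delta\ge-\frac{\mu^2\phi^4}{M_\Delta^2+\lambda_1\phi^2}.$$

The $\phi^4$ term of the right side is part of the measured $\lambda$. Choose $\lambda_1=y^2$ and impose Eq. (24). Adding the mirror-quark loop gives

$$V-V_{\rm SM}\ge\frac{y^4\phi^4}{16\pi^2}\left[\frac{Rx}{R+x}-3F(x)\right]. \tag{25}$$

Jensen's inequality applied to Eq. (17) gives $F\le\log(1+x/3)$. The bracket is therefore at least

$$f(x)=\frac{Rx}{R+x}-3\log\left(1+\frac x3\right).$$

For $R>6$, this function starts at zero, increases up to $x=R(R-6)/3$ and then decreases. For $R=16$ we find $f(500)=0.14>0$. Hence $V\ge V_{\rm SM}$ for all $x\le500$, whatever the values of $y$ and $M$.

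**Numerical results.** Take $\delta g_{Rb}=0.010$ and $M=2.5$ TeV, which is allowed by Refs. [8,9]. Then $y^2=4.1$ and $I_2=14.5$. For $R=16$ the triplet has $M_\Delta=10$ TeV and $\mu^2/M_\Delta^2=1.7$.

As in Refs. [2,3], a singlet quark supplies $\delta g_{Lb}=0.001$. At a mass of 2 TeV its Yukawa coupling is 0.5, and it lowers $V/\phi^4$ by less than 0.004 in the range $x\le500$.

Equation (2) gives $A_{FB}^b=0.1015$, which reduces the pull to $1.2\sigma$. Both $R_b$ and $A_b$ lie within $0.4\sigma$ of their measurements. The formulas of Ref. [3] give partial widths for $h\to b\bar b$, $gg$ and $\gamma\gamma$ of 0.96, 1.05 and 1.00 times their SM values.

Without the triplet, this point has $T=0.13$. That would raise $m_W$ by about 60 MeV, whereas the data allow $7\pm10$ MeV [1]. Moreover, Eqs. (19) and (21) put the potential below the electroweak vacuum by $h=14$ TeV, whatever perturbative fermions are added.

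With the triplet, $T_\Psi$ is cancelled and Eq. (25) keeps the potential stable up to $h=38$ TeV. This comparison is made at tree level plus the fermion loop. Scalar loops and the running of $y$ will change the last number, and we do not claim a completion up to the Planck scale.

## Conclusions

We have replaced model-by-model tests of the mirror-quark explanation of $A_{FB}^b$ by bounds on the whole class. At the reference value of $\delta g_{Rb}$, tree-level unitarity requires a quark of charge $-4/3$ below 2.7 TeV. For a single resonance decaying to $Wb$, only 300 GeV of this range remains to be searched.

In that range, no perturbative set of fermions keeps the one-loop potential above the electroweak vacuum out to $h=3$ TeV. A stable, weakly coupled realization therefore needs new bosons. At the order considered, and for a shift within $1\sigma$ of the best fit, one scalar triplet evades the fermionic bound and also removes the contribution to $T$.

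Equation (8) makes no reference to the bottom quark. It limits the stabilizing effect of thresholds in any fermionic extension of the SM, including those proposed to modify Higgs couplings.
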